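\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eqc}{\operatorname{eq}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\setlist[enumerate]{label=(\roman*),leftmargin=2em,itemsep=2pt,topsep=5pt}
\title{Sharp lower bounds for equitable $r$-cuts of weighted graphs\\[2pt]with bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
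\maketitle

\begin{abstract}
An $r$-cut of a graph is equitable if the sizes of its $r$ parts differ by
at most one. We prove that there is an absolute constant $C$ such that,
for all $r\ge2$ and $k\ge r^C$, every graph with maximum degree at most $k$
and nonnegative edge weights has an equitable $r$-cut containing at least a
$t_r(k+1)/\binom{k+1}{2}$ fraction of the total weight, where $t_r$ is the
Tur\'an function. Complete graphs attain the bound, which is also the
optimal one for cuts with no balance condition. The bound was known at the
two ends of the range: for $r=2$ by work of Guo and Gutin and of Gerke,
Gutin, Yeo and Zhou (arXiv 2026), and for $r>k$ by the Hajnal--Szemer\'edi
theorem. Our proof constructs a random equitable coloring with controlled
pair correlations. A semidefinite construction handles the part of the
graph where there is room to spare. On the remaining part, which may contain
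extremal cliques, a switching lemma adjusts the correlations with no error.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple. In a \emph{weighted graph} $(G,w)$, every edge
has a nonnegative real weight, and $w(G)$ denotes the sum of the weights. An
\emph{$r$-cut} consists of the edges joining different parts of a partition
of $V(G)$ into $r$ possibly empty parts. It is \emph{equitable} if any two
parts differ in size by at most one, so equitable $2$-cuts are bisections.
We write $\eqc_r(G,w)$ for the largest weight of an equitable $r$-cut, and
$t_r(n)$ for the number of edges in an equitable $r$-cut of $K_n$.

If $\Delta(G)\le k$, then $(G,w)$ has an $r$-cut of weight at least
\begin{equation}\label{eq:classical}
\frac{t_r(k+1)}{\binom{k+1}{2}}\,w(G).
\end{equation}
To see this, color $G$ properly with $k+1$ colors and split the colors at
random into $r$ groups of nearly equal size; see~\cite{AGL,Locke}. The
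resulting cut can be far from equitable. The question studied here is
whether~\eqref{eq:classical} can always be achieved by an equitable cut.

For $r=2$ the answer is yes. Bollob\'as and Scott~\cite{BS} treated
unweighted regular graphs of odd degree, and Lee, Loh and
Sudakov~\cite{LLS} obtained the bound up to an additive term. Gerke, Gutin,
Yeo and Zhou~\cite{GGYZ} conjectured the exact weighted statement. Guo and
Gutin~\cite{GG} proved its unweighted case through the Gallai--Edmonds
decomposition, and the full conjecture was then proved in~\cite{GGYZ2}
through the matching polytope. For $r>k$ the coefficient
in~\eqref{eq:classical} is $1$, and the positive answer is the
Hajnal--Szemer\'edi theorem~\cite{HS}.

Neither approach covers the range in between. The proofs in~\cite{GG,GGYZ2}
separate the ends of the edges of a matching, and for $r\ge3$ this gives
only about a $1/(r-1)$ fraction of the required gain over a random cut.
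Grouping the classes of an equitable $(k+1)$-coloring leaves an imbalance of
about $|V(G)|/(k+1)$ vertices unless $r$ divides $k+1$. We answer the
question for every $r$ and all sufficiently large degrees.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r\ge2$
and $k\ge r^C$ be integers, and let $s$ be the remainder of $k+1$ modulo
$r$. Every weighted graph $(G,w)$ with $\Delta(G)\le k$ satisfies
\[
\eqc_r(G,w)\ge\frac{t_r(k+1)}{\binom{k+1}{2}}\,w(G)
=\left(\frac{r-1}{r}\cdot\frac{k+1}{k}-\frac{s(r-s)}{rk(k+1)}\right)w(G).
\]
The coefficient cannot be increased for any such $r$ and $k$.
\end{theorem}

There is no assumption on the order of $G$, on its minimum degree or on its
connectivity. We in fact find one probability distribution on equitable
$r$-cuts that contains every edge with probability at least
$t_r(k+1)/\binom{k+1}{2}$.

\subsection*{Proof strategy}

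We split $V(G)$ into \emph{blocks}, each with about $k$ vertices and few
outgoing edges, and a remainder $S$. This is a variant of the sparse--dense
decomposition of Reed~\cite{Reed}. A uniformly random equitable coloring of
a block of order at most $k+1$ meets the bound on its internal edges,
possibly with equality. We must therefore gain on all other edges at no
cost to these. The tool for this is a switching lemma, which adds a
prescribed small matrix to the matrix of pair correlations exactly.

If $S$ is large, we color it by rounding an explicit positive semidefinite
matrix with an asymptotically negligible loss. If $S$ is small, a vertex
adjacent to all of $S$ may see every color equally often. We overcome this
with a maximum matching of non-edges: one end of a matching pair copies the
color of the other, and a vertex of $S$ restores the balance.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:switch} proves
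the switching lemma. Section~\ref{sec:sparse} colors a large remainder.
Section~\ref{sec:decomp} gives the decomposition, and
Section~\ref{sec:matrices} builds the matrices used for switching.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:conclusion} records what is left open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Delta(G)\le k$, $N=k+1$ and $k\ge r^C$, where $C$ is
sufficiently large. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$
refers to $C\to\infty$. Thus a factor $r^{O(1)}$ is negligible compared with
any fixed positive power of $k$. Put
\[
\eps=k^{-1/2000},\quad \sigma=\eps^{12},\quad \eps_0=\sigma^2,\quad
\delta=\eps_0^5,\quad \eta=\delta^5,\quad \lambda=\eps^{-1/8}/k .
\]
A \emph{non-neighbor} of $v$ is a vertex other than $v$ that is not adjacent
to $v$. We write $e_i$ for standard basis vectors and $\one_U$ for the
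indicator vector of $U$. For a matrix $K$, let $\|K\|_*$ be the spectral
norm of the matrix $(|K_{uv}|)$. By the Schur test, $\|K\|_*^2$ is at most
the product of the largest absolute row sum and the largest absolute column
sum.

\subsection{Correlations and palettes}

Colorings use the colors $1,\dots,r$ and need not be proper. The
\emph{color vector} of $v$ under a coloring $c$ is
$Y_v=e_{c(v)}-\frac1r\one\in\mathbb R^r$. For a random coloring, the
\emph{correlation} of distinct vertices $u,v$ is
\[
\gamma(u,v)=\E\ip{Y_u}{Y_v}=\Pp\bigl(c(u)=c(v)\bigr)-\frac1r .
\]

A \emph{palette} for a set $U$ of order $n$ is a multiset of $n$ colors in
which the multiplicities of the $r$ colors differ by at most one. For a
coloring of $U$ using a given palette, the vector $b_U=\sum_{v\in U}Y_v$ has
all coordinates in $(-1,1)$, and $|b_U|^2=s(r-s)/r$, where $s=n\bmod r$.
Expanding $|b_U|^2$ shows that a uniformly random such coloring has all
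correlations equal to $-\theta_n$, where
\[
\theta_n=\frac{t_r(n)}{\binom n2}-\frac{r-1}{r}
=\frac{1-1/r}{n-1}-\frac{s(r-s)}{rn(n-1)} .
\]
The sequence $\theta_n$ is nonincreasing, by Tur\'an's theorem and the
deletion of a random vertex. The formula also gives, for $n\ge2$ and
$j\ge1$,
\begin{equation}\label{eq:theta}
\frac1{4rn}\le\theta_n\le\frac{1-1/r}{n-1},\qquad
\theta_N-\theta_{N+j}\le\frac{2rj}{k^2},
\end{equation}
and $\theta_{N+1}=\theta_N$ when $r$ divides $N+1$. Our aim is an equitable
random coloring with $\gamma(u,v)\le-\theta_N$ on every edge. If $U$ is
colored uniformly from its palette, independently of a vertex $z\notin U$,
then
\begin{equation}\label{eq:indep}
|\gamma(x,z)|\le1/|U|\qquad(x\in U).
\end{equation}

Given an ordered partition of $V(G)$, its \emph{cyclic palettes} are
obtained by cutting the sequence $1,2,\dots,r,1,2,\dots$ into consecutive
segments of the appropriate lengths. Any coloring using them is equitable.
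The first color of each segment is a least frequent color of the preceding
segment.

\subsection{Dependent rounding}

We need the following case of a theorem of Gandhi, Khuller, Parthasarathy
and Srinivasan.

\begin{theorem}[\cite{GKPS}]\label{thm:round}
Let $(x_{vi})_{v\in U,\,1\le i\le r}$ be a nonnegative matrix with row sums
$1$ and integer column sums $n_1,\dots,n_r$. There is a random coloring $c$
of $U$ with exactly $n_i$ vertices of color $i$ such that
$\Pp(c(v)=i)=x_{vi}$ and $\Pp(c(u)=c(v)=i)\le x_{ui}x_{vi}$ for $u\ne v$.
\end{theorem}

\section{A switching lemma}\label{sec:switch}

Fix disjoint vertex sets, called \emph{cells}, and a random coloring $c$
whose law is invariant under all permutations of each cell. Independently
of $c$, split every cell uniformly at random into pairs, leaving out one
vertex if its order is odd. Write $u'$ for the partner of $u$, and put
$D_u=Y_u-Y_{u'}$. Give each pair a random sign $\xi_u=\xi_{u'}\in\{1,-1\}$,
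and interchange the two colors in every pair of sign $-1$. We call this a
\emph{switching}. It preserves the number of vertices of each color, and
the new color vector of a paired vertex $u$ is
\begin{equation}\label{eq:newvector}
\tfrac12(Y_u+Y_{u'})+\tfrac12\xi_uD_u .
\end{equation}
Independent fair signs do not change the law of $c$. Hence, if every sign
has mean zero given $c$ and the pairs, the switching changes $\gamma(u,v)$
by
\begin{equation}\label{eq:change}
\tfrac14\,\E\bigl[\xi_u\xi_v\ip{D_u}{D_v}\,
\one\{u,v\text{ belong to two different pairs}\}\bigr].
\end{equation}

Call a cell \emph{large} if it has at least $k/2$ vertices and every color
always occupies at least a $1/(2r)$ fraction of it. The next proof inverts
the arcsine law for Gaussian signs, as in Krivine's work~\cite{Krivine}.

\begin{lemma}[Switching lemma]\label{lem:switch}
Suppose that all cells are large, except possibly one cell $S$ with
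$|S|\ge2$ on which $c$ is always equitable. Let $K$ be a symmetric matrix
indexed by the vertices in the cells, vanishing on the diagonal and on
$S\times S$. Suppose that $K\one_U=0$ for every cell $U$ and that
$\|K\|_*\le\eps^{1/4}$. Then some switching adds $K_{uv}$ to $\gamma(u,v)$
for all distinct $u,v$ in the cells, and changes no other correlation.
\end{lemma}

\begin{proof}
Let $K'$ be obtained by dividing the submatrix of $K$ on each $U\times U'$
by a number $\kappa_{UU'}=\kappa_{U'U}\ge r^{-O(1)}$ to be specified. For
distinct pairs $p=\{u,u'\}$ and $q=\{v,v'\}$, put
\[
A_{pq}=\ip{D_u}{D_v}\,(K'_{uv}-K'_{uv'}-K'_{u'v}+K'_{u'v'}).
\]
This does not depend on which vertex of a pair is named first. With
$A_{pp}=0$, we have $\|A\|_*\le4\|K'\|_*\le2/\pi$. So the matrix with unit
diagonal and off-diagonal entries $\sin(\pi A_{pq}/2)$ is positive
semidefinite. Given $c$ and the pairs, let the signs be those of a centered
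Gaussian vector with this covariance matrix. Standard Gaussians with
covariance $\rho$ have sign correlation $\frac2\pi\arcsin\rho$, so
$\E\xi_u\xi_v=A_{pq}$.

Let $u\in U$ and $v\in U'$, where $U,U'$ are not both $S$. Given the pairs,
$\E\ip{D_u}{D_v}^2$ depends only on $U$ and $U'$, by invariance. It is at
least $r^{-O(1)}$. Indeed, if $U$ is large, then $D_v\ne0$ with probability
at least $1/(2r)$, and given such a $D_v$, we have $D_u=D_v$ with
probability at least $1/(16r^2)$.

The vertices $u,v$ belong to different pairs with probability at least
$1/2$, and on this event their partners are uniformly distributed. Put
$n=|U|$ and $n'=|U'|$. Since $K'$ has zero diagonal and zero row sums on
each cell, the mean of $K'_{uv}-K'_{uv'}-K'_{u'v}+K'_{u'v'}$ is
\[
\frac{nn'}{(n-1)(n'-1)}K'_{uv}\quad\text{if }U\ne U',\qquad
\frac{n-1}{n-3}K'_{uv}\quad\text{if }U=U'.
\]
Thus~\eqref{eq:change} equals $K'_{uv}$ times a number that depends only on
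$U,U'$ and the law of $c$, and is at least $r^{-O(1)}$. Take this number as
$\kappa_{UU'}$.
\end{proof}

\section{Coloring a graph with slack}\label{sec:sparse}

For a vertex $v$ of a graph $H$ with $\Delta(H)\le k$, let $\partial(v)$ be
the number of edges leaving its closed neighborhood. The \emph{slack} of $v$
in $H$ is
\[
s(v)=1-\frac{\deg(v)}k+\frac{\partial(v)}{2k^2}\in[0,1].
\]
We first show that a matrix with small off-diagonal rows is nearly the
correlation matrix of a coloring. The construction is a truncated,
multicolor form of the conditional linear sampling of Qaqish~\cite{Qaqish}.

\begin{lemma}\label{lem:sample}
Let $M$ be a symmetric matrix with unit diagonal such that $M\succeq\eta I$
and $\sum_{u\ne v}M_{uv}^2\le\eta k^{-1/2}$ for every $v$. There is a random
coloring of the index set, with law invariant under permutations of the
colors, whose color vectors $Z_v$ satisfy
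\[
\E\ip{Z_u}{Z_v}=(1-1/r)M_{uv}+O(k^{-2}).
\]
\end{lemma}

\begin{proof}
Order the indices and take the Cholesky factorization $M=LL^{\mathsf T}$.
If $m=(M_{uv})_{u<v}$ and $M'$ is the principal submatrix on the indices
before $v$, then
$\sum_{u<v}L_{vu}^2=m^{\mathsf T}(M')^{-1}m\le k^{-1/2}$. Hence the numbers
$a_{vu}=L_{vu}/L_{uu}$ satisfy $\sum_{u<v}a_{vu}^2\le2k^{-1/2}$.

Color the indices in order. At step $v$, put
$P_v=\sum_{u<v}a_{vu}X_u$. Let $P'_v=P_v$ if $\|P_v\|_\infty\le1/r$, and
$P'_v=0$ otherwise. Give $v$ color $i$ with probability $1/r+(P'_v)_i$, and
set $X_v=Z_v-P'_v$. The vectors $X_v$ are martingale differences whose
coordinates lie in $[-1,1]$ and sum to zero. By Azuma's inequality, a given
coordinate of $P_v$ exceeds $x$ in absolute value with probability at most
$2\exp(-x^2k^{1/2}/4)$. Therefore $R_v=P_v-P'_v$ satisfies
$\E|R_v|^2\le k^{-4}$.

Write $\E|X_v|^2=(1-1/r)(L_{vv}^2+\beta_v)$. From
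$\E|X_v|^2=1-1/r-\E|P_v|^2+\E|R_v|^2$ and the orthogonality of the $X_u$,
we obtain
\[
\beta_v=-\sum_{u<v}a_{vu}^2\beta_u+\frac{\E|R_v|^2}{1-1/r}.
\]
By induction, $|\beta_v|\le4k^{-4}$. Since
$Z_v+R_v=\sum_{x\le v}(L_{vx}/L_{xx})X_x$, it follows that
\[
\E\ip{Z_u+R_u}{Z_v+R_v}
=\Bigl(1-\frac1r\Bigr)\sum_xL_{ux}L_{vx}\Bigl(1+\frac{\beta_x}{L_{xx}^2}\Bigr)
=\Bigl(1-\frac1r\Bigr)M_{uv}+O(k^{-4}).
\]
Removing $R_u$ and $R_v$ changes the left side by $O(k^{-2})$.
\end{proof}

\begin{proposition}\label{prop:sparse}
Let $H$ be a graph on $S$ with $\Delta(H)\le k$, in which $s(v)\ge\delta$
for all $v$ and $\sum_vs(v)\ge\sigma k$. Fix a palette for $S$. There are a
random coloring using this palette, with color vectors $Y_v$, and auxiliary
random color vectors $Z_v$ of mean zero, such that the following hold for
all $d,d'\in\{e_i-e_j:i\ne j\}$.
\begin{enumerate}
\item Every edge $uv$ has $\gamma(u,v)\le-\theta_N$.
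\item If $u\ne v$, then $\E\bigl[\ip d{Z_u}\ip{d'}{Z_v}\bigr]=O(1/(\sigma k))$.
\item $\E\bigl[\ip d{Z_u}\ip d{Y_v}\bigr]=\beta\,\one\{u=v\}+O(1/(\sigma k))$,
where $\beta\ge1/r$ does not depend on $u,v,d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t=|S|\ge\sigma k$. Let $\Lambda$ be the Laplacian matrix of $H$, and
define
\[
M^0=\frac{\Lambda^2}{2k^2}+\sum_{uv\in E(H)}
\left(\frac{1+\delta/2}k-\frac{|N_H(u)\cup N_H(v)|}{2k^2}\right)
(e_u-e_v)(e_u-e_v)^{\mathsf T}.
\]
The coefficients are nonnegative, so $M^0\succeq0$, and $M^0\one=0$. For an
edge $uv$ we have $(\Lambda^2)_{uv}=-|N_H(u)\cup N_H(v)|$, and hence
$M^0_{uv}=-(1+\delta/2)/k$. The entries at non-edges lie in $[0,1/(2k)]$ and
sum to at most $1/2$ in each row. Moreover,
\[
(\Lambda^2)_{vv}=\deg(v)^2+\deg(v),\qquad
\sum_{u\in N_H(v)}|N_H(u)\cup N_H(v)|=\deg(v)^2+\deg(v)+\partial(v).
\]
Thus $g_v:=1-M^0_{vv}=s(v)-\delta\deg(v)/(2k)$ lies in $[s(v)/2,1]$. Put
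\[
M=(1-\eta)\left(M^0+\operatorname{diag}(g)-\frac{gg^{\mathsf T}}{\sum_vg_v}\right)
+\operatorname{diag}(h),
\]
with $h$ chosen to make the diagonal equal to $1$. The matrix in parentheses
is positive semidefinite and annihilates $\one$. Also
$\eta\le h_v\le\min\{1,\eta+g_v^2/\sum_ug_u\}$. Therefore
\[
M\succeq\eta I,\qquad M\one=h,\qquad \one^{\mathsf T}M\one\le\eta t+1 .
\]
Since $\sum_vg_v\ge\sigma k/2$, the off-diagonal entries of $M$ are
$O(1/(\sigma k))$, and so is the sum of their squares in any row. As
$\sigma\eta=\eps^{612}\ge k^{-1/3}$, Lemma~\ref{lem:sample} applies and gives
the vectors $Z_v$. Invariance under permutations of the colors yields
$\E Z_v=0$ and
\begin{equation}\label{eq:iso}
\E\bigl[\ip d{Z_u}\ip{d'}{Z_v}\bigr]=\ip d{d'}M_{uv}/r+O(k^{-2}),
\end{equation}
which proves (ii).

Let $\bar Z$ be the average of the $Z_v$. Put $\varphi=\delta/10$, and let
$\cG$ be the event $\|\bar Z\|_\infty\le\varphi/(2r)$. We have
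$\E|\bar Z|^2=O(\eta/(\sigma k))$, so $\cG$ fails with probability
$o(\delta/k)$ by Markov's inequality. Set
\[
y_v=b_S/t+(1-\varphi)(Z_v-\bar Z)\one_{\cG}.
\]
The vectors $\frac1r\one+y_v$ are probability vectors, since
$\varphi/(2r)\ge1/t$, and their sum is the vector of multiplicities of the
palette. Round them by Theorem~\ref{thm:round}, conditionally on $Z$. Then
$\E[Y_v\mid Z]=y_v$, and (iii) follows from~\eqref{eq:iso} with
$\beta=2(1-\varphi)/r$. For an edge $uv$,
\begin{align*}
\gamma(u,v)\le\E\ip{y_u}{y_v}
&=(1-\varphi)^2\Bigl(1-\frac1r\Bigr)
\Bigl(M_{uv}-\frac{h_u+h_v}t+\frac{\one^{\mathsf T}M\one}{t^2}\Bigr)+o(\delta/k)\\
&\le-(1-\varphi)^2(1-\eta)\Bigl(1+\frac\delta2\Bigr)\frac{1-1/r}k+o(\delta/k)
\le-\frac{1-1/r}{k}.
\end{align*}
Together with~\eqref{eq:theta}, this proves (i).
\end{proof}

\section{A structural decomposition}\label{sec:decomp}

\begin{lemma}\label{lem:block}
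Let $\alpha\in\{\eps_0,\eps\}$, and let $v$ be a vertex of a graph $H$ with
$\Delta(H)\le k$. Suppose that $1-\deg(v)/k$ and $\partial(v)/k^2$ are at
most $24\alpha^5$. Then there is a set $B\subseteq V(H)$ such that:
\begin{enumerate}
\item $\bigl||B|-k\bigr|\le\alpha^3k$, and if $|B|>N$, then each vertex of
$B$ has at most $\alpha k$ non-neighbors in $B$;
\item each vertex of $B$ has at most $2\alpha k$ neighbors outside $B$, and
at most $6\partial(v)/\alpha\le\alpha^3k^2$ edges leave $B$;
\item each vertex outside $B$ has at least $\alpha k/2$ non-neighbors in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the closed neighborhood of $v$. Remove from $X$ the vertices with
more than $\alpha k$ neighbors outside $X$; there are at most
$\partial(v)/(\alpha k)$ of them. Add the vertices outside $X$ with at least
$(1-\alpha)k$ neighbors in $X$; there are at most $2\partial(v)/k$ of them.
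Then, while the current set has more than $N$ vertices and one of them has
more than $\alpha k$ non-neighbors in the set, delete such a vertex. There
are at most $2\partial(v)/k$ deletions. Let $B$ be the final set. We have
\[
|B\mathbin\triangle X|\le\frac{5\partial(v)}{\alpha k}\le120\alpha^4k,
\]
which gives (i). Every vertex of $B$ has at most $\alpha k$ neighbors
outside $X$, and every edge leaving $B$ either leaves $X$ or meets
$B\mathbin\triangle X$. This gives (ii). A vertex outside $B$ either has
fewer than $(1-\alpha)k$ neighbors in $X$ or was deleted in the last step,
and (iii) holds in both cases.
\end{proof}

\begin{proposition}\label{prop:decomp}
The set $V(G)$ has a partition into sets called \emph{blocks} and a
remainder $S$, with a number $\alpha_B\in\{\eps_0,\eps\}$ for each block
$B$, and the edges joining different parts can be oriented into
\emph{arcs}, so that the following hold.
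\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item Each block $B$ has $\bigl||B|-k\bigr|\le\alpha_B^3k$. If $|B|>N$, each
of its vertices has at most $\eps k$ non-neighbors in $B$.
\item Every arc has its tail in a block. Each vertex is the tail of at most
$2\eps k$ arcs, and at most $3\alpha_B^3k^2$ arcs have their tail in $B$.
\item Each vertex $x\notin B$ has at least $\alpha_Bk/2$ non-neighbors in
$B$, and at least as many as there are arcs from $x$ into $B$.
\end{enumerate}
Moreover, one of the following alternatives holds.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=3em]
\item All $\alpha_B$ equal $\eps_0$, each vertex is the tail of at most
$2\eps_0k$ arcs, and $G[S]$ satisfies the hypotheses of
Proposition~\ref{prop:sparse}.
\item $|S|\le\eps^6k$, and if $S\ne\varnothing$, then every block has at
least $N$ vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
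Start with $H=G$. While $H$ has a vertex of slack at most $\delta$, apply
Lemma~\ref{lem:block} with $\alpha=\eps_0$, declare $B$ a block with
$\alpha_B=\alpha$, and delete it from $H$. If the total slack of the
resulting graph $H$ is at least $\sigma k$, put $S=V(H)$ and orient each
edge between different parts away from the part removed first. Then
(P1)--(P3) and (A) hold.

Otherwise, consider the modified slack and its total,
\[
s'(v)=1-\frac{\deg(v)}k+\frac{12\,\partial(v)}{\eps k^2},\qquad
\Psi=\sum_{v\in V(H)}s'(v)<\frac{24\sigma k}{\eps}.
\]
While $H$ has at least $\eps^6k$ vertices, choose $v$ minimizing $s'(v)$.
The bound on $\Psi$ gives $s'(v)\le24\eps^5$, so we can remove a block $B$
by Lemma~\ref{lem:block} with $\alpha=\eps$. This does not increase $\Psi$.
Indeed, no surviving vertex has its value of $\partial$ increased, and the
degree terms of the surviving vertices grow by at most
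$6\partial(v)/(\eps k)$ in total. The deleted terms sum to at least
$|B|s'(v)\ge6\partial(v)/(\eps k)$. Hence the process continues until a set
$S_0$ of fewer than $\eps^6k$ vertices remains.

Now move vertices from $S_0$ into blocks of order less than $N$, one at a
time, for as long as possible, and let $S$ be what is left. Then (P1) and
(B) hold, and a block $B$ receives at most $2\alpha_B^3k$ vertices. Order
the original blocks by their time of removal, with $S_0$ last. Orient an
edge between different final parts away from its end in the earlier
original set. If both ends were in $S_0$, orient it away from an end that
was moved. Property (P2) follows from Lemma~\ref{lem:block}(ii).

For (P3), a vertex $x$ from an original set before $B$ has at most $2\eps k$
neighbors in $B$. A vertex $x$ from an original set after $B$ has at least
$\alpha_Bk/2$ non-neighbors in $B$ by Lemma~\ref{lem:block}(iii), and its
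arcs into $B$ end at moved vertices.
\end{proof}

\section{Two correction matrices}\label{sec:matrices}

Fix the decomposition of Proposition~\ref{prop:decomp}. The first matrix
lowers the correlations on arcs. For an edge $xz$, a non-neighbor $y$ of $z$
and a non-neighbor $u$ of $x$, put
\[
Q(x,y;z,u)=-(e_x-e_y)(e_z-e_u)^{\mathsf T}-(e_z-e_u)(e_x-e_y)^{\mathsf T}.
\]
Suppose that $y\ne u$, so that the four vertices are distinct. Then $Q$ has
zero diagonal, its entry at $xz$ is $-1$, and its only positive entries are
at the non-edges $xu$ and $yz$. If $x,y$ lie in one cell and $z,u$ lie in
one cell, then $Q\one_U=0$ for every cell $U$.

\begin{lemma}\label{lem:arcs}
Let $\cA$ be a set of arcs, and assign a part $U(z)$ of the decomposition to
each head $z$. Suppose, for each part $U$, that at most $|U|$ heads are
assigned to $U$, and that each vertex $x$ has at least as many non-neighbors
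in $U$ as there are arcs of $\cA$ from $x$ to heads assigned to $U$. Define
\[
K_{\cA}=\lambda\sum_{xz\in\cA}\operatorname*{average}_{y,u}Q(x,y;z,u),
\]
where $y$ ranges over the non-neighbors of $z$ in the block of $x$, and $u$
over the non-neighbors of $x$ in $U(z)$. Then $\|K_{\cA}\|_*=O(\eps^{3/8})$.
The same bound holds if any of the terms are replaced by zero.
\end{lemma}

\begin{proof}
Let $R$ be the corresponding sum of averages of
$(e_x+e_y)(e_z+e_u)^{\mathsf T}$. It is enough to show that
$\|R\|_*=O(\eps^{1/2}k)$. By (P2) and (P3), the row of $R$ at a vertex of a
block $B$ has sum at most
\[
2\left(2\eps k+\frac{3\alpha_B^3k^2}{\alpha_Bk/2}\right)=O(\eps k),
\]
and all other rows vanish.

For a part $U$, let $h(x)$ count the arcs of $\cA$ from $x$ to heads
assigned to $U$, and let $a(x)\ge h(x)$ count the non-neighbors of $x$ in
$U$. The column at a vertex of $U$ has sum at most
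$2k+2\sum_xh(x)/a(x)$, where $x$ ranges over the tails with $h(x)>0$. Since
$\sum_xh(x)\le k|U|$, the tails with $a(x)\ge|U|/4$ contribute at most $4k$
to the last sum. Any other tail either lies in $U$, which is then a block,
or has more than $3|U|/4$ neighbors in $U$. There are $O(k)$ such tails, and
each contributes at most $1$. All column sums are therefore $O(k)$, and the
Schur test applies.
\end{proof}

The second matrix compensates for blocks with more than $N$ vertices.

\begin{lemma}\label{lem:oversize}
There is a symmetric matrix $K^+$ with zero diagonal and zero row sums,
supported on pairs inside blocks, such that $\|K^+\|_*=O(\eps^{7/8})$ and
every edge $uv$ inside a block $B$ satisfies $K^+_{uv}\le0$ and
$-\theta_{|B|}+\frac12K^+_{uv}\le-\theta_N$.
\end{lemma}

\begin{proof}
Put $K^+=0$ on blocks of order at most $N$. Let $|B|=n=N+j$ with $j\ge1$.
Each $u\in B$ has between $j$ and $\eps k$ non-neighbors in $B$. Let row $u$
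of the matrix $P$ be the uniform distribution on them, and put
$\pi=P^{\mathsf T}\one$. Then $\sum_u\pi_u=n$ and $\pi_u\le\eps k/j$. The
matrix
\[
F=n(P+P^{\mathsf T})-\one\one^{\mathsf T}-\pi\pi^{\mathsf T}
\]
has zero row sums, is at most $-1$ on edges, and has diagonal entries
$-\rho_u$, where $\rho_u=1+\pi_u^2$. Define $F'$ by $F'_{uu}=0$ and
\[
F'_{uv}=F_{uv}-\frac{\rho_u+\rho_v}{n-2}+\frac{\sum_x\rho_x}{(n-1)(n-2)}
\qquad(u\ne v).
\]
Its row sums are again zero. Since $\sum_x\rho_x\le n(1+\eps k)$, we have
$F'_{uv}\le-1/2$ on edges. The absolute row sums of $F'$ are
$O(n(1+\eps k/j))$. Take $K^+=(\lambda j/k)F'$ on $B$. As $j\le\eps k$, its
absolute row sums are $O(\lambda\eps k)$. The required inequality follows
from~\eqref{eq:theta}, since $\lambda j/(4k)\ge2rj/k^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The graph $K_{k+1}$ with unit weights shows that the coefficient is optimal.
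For the lower bound, it suffices by linearity of expectation to find a
random equitable coloring with $\gamma(u,v)\le-\theta_N$ on every edge.
Recall that $\theta_N\le1/k$.

Equitable colorings of the components of $G$ can be combined into an
equitable coloring of $G$ by permuting the colors in each component, so we
may assume that $G$ is connected. We may also assume that $|V(G)|>N$, as a
uniformly random equitable coloring works otherwise. Apply
Proposition~\ref{prop:decomp}, and give the blocks and $S$ cyclic palettes,
with $S$ last.

\subsection{A large remainder}

Suppose that (A) holds. Color $S$ by Proposition~\ref{prop:sparse} and color
each block uniformly from its palette, all independently. The edges inside
$S$ meet the bound. Edges inside a block $B$ have correlation
$-\theta_{|B|}$, and arcs have correlation $O(1/k)$ by~\eqref{eq:indep}. We
apply one of two switchings, each with probability $1/2$, with the blocks as
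cells.

The first switching deals with the arcs into $S$. For $x$ in a block $B$ and
$z\in S$, define
\[
T_{xz}=\begin{cases}
-\lambda,&\text{if }xz\in E(G),\\[2pt]
\lambda\,|N_G(z)\cap B|\big/|B\setminus N_G(z)|,&\text{otherwise}.
\end{cases}
\]
Each column of $T$ sums to zero on each block. In any row, the negative
entries have absolute sum at most $2\lambda\eps_0k$. By (P2) and (P3), the
positive entries are $O(\lambda/\eps_0)$ and have sum
$O(\lambda\eps_0^2k)$. Consequently, for all $x,y$,
\begin{equation}\label{eq:Tbounds}
\sum_z|T_{xz}|=O(\lambda\eps_0k),\qquad
\sum_z|T_{xz}T_{yz}|=O(\lambda^2\eps_0k).
\end{equation}
Given the coloring, the pairs and the auxiliary vectors $Z$, choose the
signs independently with means
\[
\E\xi_x=\sum_{z\in S}(T_{xz}-T_{x'z})\ip{D_x}{Z_z}.
\]
This expression is symmetric in $x$ and $x'$, and lies in $[-1,1]$
by~\eqref{eq:Tbounds}.

Let $xz$ be an arc from a block $B$ to $S$. The first term
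of~\eqref{eq:newvector} contributes $O(1/k)$ to $\gamma(x,z)$, as does the
event that $x$ is unpaired. The mean of $T_{xz}-T_{x'z}$ over the partner
$x'$ is $-\lambda|B|/(|B|-1)$. Also, $x$ is paired and $D_x\ne0$ with
probability at least $1/3$. Proposition~\ref{prop:sparse}(iii)
and~\eqref{eq:Tbounds} therefore give
\begin{equation}\label{eq:response}
\gamma(x,z)\le O(1/k)+\tfrac16\bigl(-\lambda/r+O(\lambda\eps_0/\sigma)\bigr)
\le-\frac{\lambda}{10r}.
\end{equation}

Let $\Xi_{xy}$ be the change in $\gamma(x,y)$ for distinct block vertices
$x,y$, and put $\Xi_{xx}=0$. Since $Z$ has mean zero and is independent of
the coloring of the blocks, the signs have mean zero given that coloring and
the pairs. So~\eqref{eq:change} applies, and
Proposition~\ref{prop:sparse}(ii) and~\eqref{eq:Tbounds} yield
\[
\Xi_{xy}=O\left(\lambda^2\eps_0k+\frac{(\lambda\eps_0k)^2}{\sigma k}\right)
=O(\eps/k).
\]
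The switching changes neither $\E Y_x$ nor $\sum_{y\in B}Y_y=b_B$, so
$\Xi\one_B=0$ for each block $B$. Let $\Xi'$ agree with $\Xi$ on pairs
inside a block and vanish elsewhere. Then $\Xi'$ has zero row sums and
$\|\Xi'\|_*=O(\eps)$.

For the second switching, let $\cA$ consist of the arcs between blocks, and
assign each head to its own block. Lemma~\ref{lem:arcs} applies by (P3). Use
Lemma~\ref{lem:switch} with
\[
K=K_{\cA}+K^+-\Xi'.
\]
In the mixture of the two switchings, $\Xi'$ cancels exactly. An edge $uv$
inside a block $B$ thus has correlation
$-\theta_{|B|}+\frac12K^+_{uv}\le-\theta_N$. An arc between blocks has
correlation at most $O(1/k)-\lambda/2$. By~\eqref{eq:response}, an arc into
$S$ has correlation at most $O(1/k)-\lambda/(20r)$. Both are less than
$-1/k$, and the coloring of $S$ is unchanged. This settles case (A).

\subsection{A small remainder}

Suppose that (B) holds, and put $t=|S|\le\eps^6k$. For a block vertex $x$,
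let $e(x)$ be its number of neighbors in $S$. Call $x$ \emph{bad} if
$e(x)>t/2$, and call an arc \emph{bad} if it goes from a bad vertex to $S$.

\subsubsection*{The first coloring}

Color the blocks and $S$ uniformly and independently from their palettes.
The cells are the blocks, together with $S$ if $t\ge2$. Let $\cA$ be the set
of arcs that are not bad, and assign each head to its own part. By (P3) and
the definition of a bad vertex, Lemma~\ref{lem:arcs} applies. Switch
according to Lemma~\ref{lem:switch} with $K=K_{\cA}+K^+$, and call the
result $c_1$. Its correlations satisfy
\begin{equation}\label{eq:first}
\gamma_1(u,v)\le\begin{cases}
-\theta_{|B|}+K^+_{uv}&\text{on edges inside a block }B,\\
-\theta_t&\text{on edges inside }S,\\
O(1/k)-\lambda&\text{on arcs that are not bad},\\
O(1/k)&\text{on bad arcs}.
\end{cases}
\end{equation}
If no arc is bad, then $c_1$ is the required coloring.

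We may thus assume that $t\ge1$, so all blocks have at least $N$ vertices.
The degree bound then shows that
\begin{equation}\label{eq:nonnbrs}
\text{each block vertex $x$ has at least $e(x)$ non-neighbors in every block.}
\end{equation}
Let $J$ be the graph of all non-adjacent pairs lying inside a block, and let
$\nu$ be its matching number. Since $G$ is connected, every block has a
vertex with an outside neighbor, and hence contains an edge of $J$. If
$\nu=1$, then there is only one block, and the edges of $J$ form a star or a
triangle. This block has exactly $N$ vertices, since otherwise every vertex
in it would have degree between $1$ and $\eps k$ in $J$, by (P1).

Suppose that $\nu=t=1$, so $|V(G)|=N+1$. If $r$ divides $N+1$, then
$\theta_{N+1}=\theta_N$ and a uniformly random equitable coloring works. If
not, add an isolated vertex to $S$ and extend the palette of $S$ by the next
color. No arc is now bad, so $c_1$ meets the bound. Both colors on $S$ are
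least frequent on the block, so deleting the added vertex leaves an
equitable coloring. We may therefore assume that $\nu\ge2$ or $t\ge2$.

\subsubsection*{Exchanges}

Let $\cM$ be a maximum matching of $J$; if $\nu=1$, choose its edge
uniformly at random. Put
\[
f=\max\bigl\{1,\lfloor\min\{\nu/8,\,t/r\}\rfloor\bigr\}
\ge\frac{\min\{\nu,t\}}{16r}.
\]
Select a uniformly random sequence of $f$ distinct edges of $\cM$, and name
the two ends of the $i$th edge $a_i$ and $m_i$ in random order. Reorder the
blocks so that the block of $a_1$ comes immediately before $S$. Color the
blocks and $S$ uniformly and independently from the cyclic palettes for this
order, and denote the initial color vectors by $Y^0_v$.

For $i=1,\dots,f$, choose uniformly a vertex $z_i\in S$, not chosen before,
that has the color of $a_i$. Interchange the colors of $z_i$ and $m_i$, so
that $m_i$ receives the color of $a_i$. If $t\ge r$, this is always
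possible. If $t<r$, then $f=1$, and we make the exchange only on the event
$\mathcal E$ that $a_1$ has the first color $i_0$ of the palette of $S$.
This event has probability at least $1/(2r)$. The resulting coloring is
equitable, and its law is invariant under permutations of $S$.

\begin{lemma}\label{lem:exchange}
Given the selected edges, the correlations after the exchanges satisfy the
following bounds.
\begin{enumerate}
\item On an edge inside a block $B$, we have $\gamma\le-\theta_{|B|}$.
\item On an edge inside $S$, we have $\gamma\le2/t$.
\item On an arc, we have $\gamma\le O(r/k)$. On an arc from some $a_i$ to
$S$, we have $\gamma\le O(r/k)-1/(4rt)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $t\ge r$. The final color of a block vertex is the initial color
of a vertex in the same block. Adjacent vertices correspond in this way to
distinct vertices, because $a_im_i$ is a non-edge. This proves (i), and
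also (iii) for arcs between blocks.

The final sum of the color vectors on $S$ is $b_S+W$, where
$W=\sum_i(Y^0_{m_i}-Y^0_{a_i})$. Interchanging the initial colors of $a_i$
and $m_i$ preserves the initial law and negates the $i$th summand. That
summand therefore has mean zero, and is uncorrelated with the other summands
and with $Y^0_x$ for each $x\ne a_i,m_i$. In particular,
$\E|W|^2\le2f\le t$. By invariance, the correlation inside $S$ is
$-\theta_t+\E|W|^2/(t(t-1))\le2/t$. For a block vertex $x$ and $z\in S$, we
have
\[
\gamma(x,z)=\E\ip{Y_x}{b_S+W}/t,\qquad \E\ip{Y_x}{b_S}=O(r/k).
\]
If $x$ is on no selected edge, then $\E\ip{Y_x}W=0$. If
$x\in\{a_i,m_i\}$, then $\E\ip{Y_x}W$ is minus the probability that $a_i$
and $m_i$ initially have different colors, and so is at most $-1/2$. This
proves (iii).

Now let $t<r$. Write $a=a_1$ and $m=m_1$, and let $B$ be their block. Put
$n=|B|$ and $n_0=\lfloor n/r\rfloor$. The color $i_0$ occurs $n_0$ times in
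the palette of $B$, and every other color occurs at least $n_0$ times.
Condition on $\mathcal E$, and let $x\in B\setminus\{a,m\}$. Before the
exchange, $x$ and $m$ have the same color with probability at least
\[
\frac{(n_0-1)(n_0-2)+(n-n_0)(n_0-1)}{(n-1)(n-2)}=\frac{n_0-1}{n-1},
\]
and after it the probability is exactly $(n_0-1)/(n-1)$. This proves (i).
Initially the colors on $S$ are distinct, so finally at most one pair in $S$
is monochromatic. This proves (ii).

Suppose that an arc has an end $x$ which is a block vertex other than $a$
and $m$. Condition on the initial colors of $a$, $m$ and all vertices
outside the block of $x$. This determines the final color of the other end,
while the coordinates of the conditional mean of $Y_x$ are $O(1/k)$. Hence
(iii) holds for this arc.

It remains to consider arcs from $a$ or $m$ to $S$, which initially have
correlation $O(1/k)$. On $\mathcal E$, the final number of vertices in $S$
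of color $i_0$ is $1$ if $m$ initially had color $i_0$, and is $0$
otherwise. So the exchange never increases the number of vertices in $S$
sharing the color of $m$, or of $a$. For $a$, it decreases this number with
conditional probability at least $1/2$. Averaging over $S$ completes the
proof of (iii).
\end{proof}

\subsubsection*{The second coloring}

Condition on the selected edges, on whether the exchanges were made, and on
$z_1,\dots,z_f$. If no exchange was made, we do nothing further. Otherwise,
form a cell from each block $B$ by deleting all $a_i$ and $m_i$ and
inserting every $z_i$ with $m_i\in B$. Since $z_i$ has the initial color of
$m_i$, the conditional law is invariant under permutations of each cell. The
cells are large because $f\le\eps^6k$.

Let $\cA'$ be the set of arcs with head in $\{z_1,\dots,z_f\}$, and let
$U(z_i)$ be the block containing $m_i$. By~\eqref{eq:nonnbrs},
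Lemma~\ref{lem:arcs} applies. In $K_{\cA'}$, replace by zero each term
$Q(x,y;z,u)$ in which $y=u$ or one of $x,y,u$ lies on a selected edge. The
resulting matrix $K'$ satisfies the hypotheses of Lemma~\ref{lem:switch} and
is nonpositive on all edges of $G$. Apply that lemma, and call the resulting
random coloring $c_2$. Its correlations $\gamma_2$ obey the bounds of
Lemma~\ref{lem:exchange}. We claim that every bad arc $xz$ also satisfies
\begin{equation}\label{eq:badgain}
\gamma_2(x,z)\le O(r/k)-r^{-O(1)}\lambda .
\end{equation}

If $\nu=1$, then $t\ge2$, so $x$ has degree at least two in $J$
by~\eqref{eq:nonnbrs}. Hence $x=a_1$ with probability at least $1/3$. If
$2\le\nu\le t+2$ and $\cM$ covers $x$, then $x$ is one of the $a_i$ with
probability $f/(2\nu)\ge1/(96r)$. In both cases,
Lemma~\ref{lem:exchange}(iii) gives~\eqref{eq:badgain}, because
$1/t\ge\lambda$.

In the remaining cases, $\nu\ge2$, and either $\nu\ge t+3$ or $\cM$ does not
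cover $x$. In the latter case, $\cM$ covers all neighbors of $x$ in $J$, so
$2\nu\ge e(x)>t/2$. Thus $f/t\ge1/(64r)$ in either case.

For each $i$, given the selected edges, the exchange is made with $z_i=z$
with probability at least $1/(2rt)$. Fix $i$, select the edges at random,
and draw $y$ and $u$ as in Lemma~\ref{lem:arcs}, with $U(z)$ the block of
$m_i$. We show that $Q(x,y;z,u)$ is retained with probability at least
$1/5$. Let $\mu=\{a_i,m_i\}$, which is a uniformly random edge of $\cM$.
\begin{itemize}[itemsep=2pt,topsep=5pt]
\item By (P3), the probability that $y\in\mu$ or $y=u$ is $o(1)$. So is the
probability that $u\in\mu$ and $\mu$ lies outside the block of $x$.
\item The distribution of $u$ is the same for all $\mu$ inside the block of
$x$, and these edges are disjoint. So the probability that $u\in\mu$ and
$\mu$ lies inside that block is at most $1/\nu$.
\item The probability that $x\in\mu$ is at most $1/\nu$, and it is zero if
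$\nu=2$, because $\cM$ then does not cover $x$.
\end{itemize}
With probability at least $1/3-o(1)$, none of these events occurs. Given
$\mu,y,u$, the other selected edges meet $\{x,y,u\}$ with probability at
most $3(f-1)/(\nu-1)\le3/8$. The term is therefore retained with probability
at least $1/5$. Summing over $i$, and taking $K'=0$ when no exchange is
made, we obtain
\[
\E K'_{xz}\le-\frac{\lambda f}{10rt}\le-\frac{\lambda}{640r^2},
\]
which proves~\eqref{eq:badgain}.

\subsubsection*{The mixture}

Use $c_2$ with probability $\rho=1/(16r)$, and $c_1$ otherwise. By
\eqref{eq:first} and Lemmas~\ref{lem:oversize} and~\ref{lem:exchange}, an
edge $uv$ inside a block $B$ has correlation at most
$-\theta_{|B|}+\frac12K^+_{uv}\le-\theta_N$. By~\eqref{eq:theta}, an edge
inside $S$ has correlation at most
\[
-\frac{1-\rho}{4rt}+\frac{2\rho}t\le-\frac1{10rt}\le-\frac1k .
\]
Finally, \eqref{eq:first}, \eqref{eq:badgain} and
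Lemma~\ref{lem:exchange}(iii) show that every arc has correlation at most
$O(r/k)-r^{-O(1)}\lambda\le-1/k$. This settles case (B) and completes the
proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} shows that, for any fixed number of parts, exact
balance does not lower the optimal maximum-degree coefficient for weighted
cuts, with at most finitely many exceptional degrees. The bound is exact
because the edges that may be extremal are never approximated.
Lemma~\ref{lem:switch} and the exchanges control their correlations
precisely, and approximation is used only on edges with a surplus.

We have not proved the inequality for $r\ge3$ and $r\le k<r^C$, and the
constant $C$ given by our argument is large. We conjecture that the
inequality holds for all $r$ and $k$. This is true for $r=2$
by~\cite{GGYZ2} and for $r>k$ by~\cite{HS}. The present method cannot be
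expected to reach $r$ close to $k$, since Lemma~\ref{lem:sample} needs the
conditional color probabilities to stay near $1/r$, and the switching lemma
loses a power of $r$.

\begin{thebibliography}{99}

\bibitem{AGL} L.~D. Andersen, D.~D. Grant and N. Linial,
Extremal $k$-colourable subgraphs, \emph{Ars Combin.} 16 (1983), 259--270.

\bibitem{BS} B. Bollob\'as and A.~D. Scott,
Judicious partitions of bounded-degree graphs,
\emph{J. Graph Theory} 46 (2004), 131--143.

\bibitem{GKPS} R. Gandhi, S. Khuller, S. Parthasarathy and A. Srinivasan,
Dependent rounding and its applications to approximation algorithms,
\emph{J. ACM} 53 (2006), 324--360.

\bibitem{GGYZ} S. Gerke, G. Gutin, A. Yeo and Y. Zhou,
Lower bounds for maximum weight bisections of graphs with bounded degrees,
arXiv:2401.10074 (2024).

\bibitem{GGYZ2} S. Gerke, G. Gutin, A. Yeo and Y. Zhou,
Sharp lower bounds for weighted bisections of graphs with bounded maximum
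degree, arXiv:2611.22760 (2026).

\bibitem{GG} Q. Guo and G. Gutin,
Sharp lower bounds for bisections of graphs with bounded maximum degree,
arXiv:2610.15024 (2026).

\bibitem{HS} A. Hajnal and E. Szemer\'edi,
Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its
Applications II}, North-Holland, 1970, 601--623.

\bibitem{Krivine} J.-L. Krivine,
Constantes de Grothendieck et fonctions de type positif sur les sph\`eres,
\emph{Adv. Math.} 31 (1979), 16--30.

\bibitem{LLS} C. Lee, P.-S. Loh and B. Sudakov,
Bisections of graphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 599--629.

\bibitem{Locke} S.~C. Locke,
Maximum $k$-colorable subgraphs, \emph{J. Graph Theory} 6 (1982), 123--132.

\bibitem{Qaqish} B.~F. Qaqish,
A family of multivariate binary distributions for simulating correlated
binary variables with specified marginal means and correlations,
\emph{Biometrika} 90 (2003), 455--463.

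\bibitem{Reed} B. Reed,
$\omega$, $\Delta$, and $\chi$, \emph{J. Graph Theory} 27 (1998), 177--212.

\end{thebibliography}

\end{document}
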